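\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\centerline{\Large{\bf The Longest-Lived Homogeneous Closed Universe}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The maximum life-time is determined over all Bianchi IX universes with non-negative pressures, scale factors at most $a_*$, and a varying cosmological term $\Lambda(t)\le\Lambda_*$. It is finite exactly when $\Lambda_*a_*^2<1$, and is then attained only by the Friedmann--Lema\^{\i}tre dust universe. For $\Lambda_*=0$ it equals $\pi a_*$. Tilt, rotation and anisotropic stress are allowed, and the dominant energy condition is not needed. For diagonal metrics an optimal bound is also obtained from initial data alone. The isotropic solution of Haggag, Abdel-Hafeez and Ramadan is shown to minimize their objective, and the true maximum is found under a bound on the size.
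\end{abstract}

\section{Introduction}
A spatially homogeneous universe whose space sections are three-spheres has the Bianchi IX line element
\begin{equation}\label{metric}
ds^2=dt^2-h_{ij}(t)\,\omega^i\omega^j,\qquad t\in I,
\end{equation}
where $I$ is an open interval and the $\omega^i$ are left-invariant one-forms, orthonormal on the unit sphere $S^3=SU(2)$. The matrix $h$ is positive definite and of class $C^2$. Its eigenvalues are $a_1^2,a_2^2,a_3^2$, and the $a_i$ are the scale factors. The life-time $T$ is the length of $I$, which is also the supremum of the lengths of timelike curves.

In units with $8\pi G=1$, Einstein's equations with a continuous cosmological term are $G_{\mu\nu}=T_{\mu\nu}+\Lambda(t)g_{\mu\nu}$. We define the mean radius, the Hubble parameter and the trace-free shear by
\begin{equation}
\ell=(\det h)^{1/6},\qquad H=\dot\ell/\ell,\qquad \sigma=\tfrac12h^{-1}\dot h-H\mathbf 1 .
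\end{equation}
The standard $3+1$ decomposition \cite{Wald} then gives the spatial equations, in mixed components, as
\begin{equation}\label{field}
\left(2\dot H+3H^2+\tfrac12\tr\sigma^2\right)\mathbf 1-\dot\sigma-3H\sigma+K=\Lambda\mathbf 1-P .
\end{equation}
Here $P$ is the stress matrix, whose eigenvalues are the principal pressures, and $K=\frac12\,{}^{(3)}\!R\,\mathbf 1-{}^{(3)}\!\mathrm{Ric}$. The remaining equations give the energy density $\rho$ and the energy flux.

At any one time, a constant rotation of the $\omega^i$ makes $h$ diagonal. Then $K$ is diagonal too \cite{Milnor}, with
\begin{equation}\label{curv}
K_1=\frac{4a_1^2(a_2^2+a_3^2-a_1^2)-D}{a_1^2a_2^2a_3^2},\qquad
D=2\sum_{i<j}a_i^2a_j^2-\sum_i a_i^4,
\end{equation}
and cyclically for $K_2,K_3$.

The closed Friedmann--Robertson--Walker (FRW) universe is the case $h=a^2\mathbf 1$. For a fluid with $p=\alpha\rho$, $0\le\alpha\le1$, its equations are
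\begin{equation}\label{frw}
2a\ddot a+(1+3\alpha)(\dot a^2+1)=(1+\alpha)\Lambda a^2,\qquad
(1+\alpha)\rho=2\left(a^{-2}-\dot H\right).
\end{equation}

Many prescribed laws for $\Lambda(t)$ have been studied, and Overduin and Cooperstock \cite{OC} review them. Haggag, Abdel-Hafeez and Ramadan \cite{HAR} proposed instead to select $\Lambda(t)$ by maximizing the life-time of a closed FRW universe. With the control $u=\ddot H$, $|u|\le1$, they reported the optimum $u=-1$.

Life-times have also been studied in connection with the recollapse conjecture of Barrow, Galloway and Tipler \cite{BGT}. Lin and Wald \cite{LW1,LW2} proved that, for $\Lambda=0$, no Bianchi IX universe expands for an infinite time if the dominant energy condition holds and the average pressure is non-negative. Calogero and Heinzle \cite{CH} showed that this can fail for negative pressures, even under the strong energy condition. Burnett \cite{Burnett} bounded the life-time of spherically symmetric closed universes, with dominant energy and non-negative pressures, by $10\max(2m)$, where $m$ is the quasi-local mass on a Cauchy surface. He also showed that the inequality $2r\ddot r+\dot r^2+1\le0$, which holds in the FRW and Kantowski--Sachs models, limits the life-time to $\pi\max r$. We are not aware of an optimal bound for Bianchi IX universes, with or without $\Lambda$.

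Here we find that bound and the unique universe which attains it. Our main result, Theorem \ref{main}, holds for every metric (\ref{metric}) with non-negative pressures. When $\Lambda(t)\le0$ it reads
\begin{equation}
T\le\pi\,\sup_{t,\,i}a_i(t).
\end{equation}
The idea of seeking a radius which obeys a Friedmann-type inequality follows \cite{Burnett}. The radius used in our proof obeys such an inequality only for moderate anisotropy, and the main step is to show that the shear needed to reach large anisotropy makes up for the loss.

Section 2 poses three control problems. Section 3 solves the two isotropic ones, and corrects the result of \cite{HAR}. Section 4 solves the general problem. Section 5 replaces the bound on the size by initial data, for diagonal metrics.

\section{The Optimal Control Problems}
The first problem is that of \cite{HAR}, with a ceiling on the size added. There the life-time is taken to be twice the duration $\tau$ of the expansion.

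\medskip\noindent
{\bf Problem I.} Given $A>0$ and $N\le\infty$, maximize $\tau$ over measurable controls $u$, subject to
\begin{gather}
\ddot H=u,\qquad |u|\le1,\qquad H(0)=H(\tau)=0,\qquad \dot H(0)=A,\\
H>0\ \text{ on }(0,\tau),\qquad \ln\frac{a(\tau)}{a(0)}=\int_0^\tau H\,dt\le N .
\end{gather}
The problem of \cite{HAR} is the case $N=\infty$. Eqs.~(\ref{frw}) then determine $\Lambda$ and $\rho$, and put no restriction on $u$.

If $\ddot H$ is bounded, $a$ cannot vanish in finite time. Problem I therefore cannot describe a big bang or a big crunch. To include them we take $\Lambda$ itself as the control, and fix constants $a_*>0$ and $\Lambda_*\in\mathbb R$.

\medskip\noindent
{\bf Problem II.} Given $\alpha\in[0,1]$, maximize $T$ subject to Eqs.~(\ref{frw}) and
\begin{equation}
0<a(t)\le a_*,\qquad \Lambda(t)\le\Lambda_* .
\end{equation}

Finally we drop both isotropy and the equation of state. The states are now $h$ and $\dot h$, and the controls are $\Lambda$ and the whole matrix $P$.

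\medskip\noindent
{\bf Problem III.} Maximize $T$ subject to Eq.~(\ref{field}) and
\begin{equation}
0<a_i(t)\le a_*,\qquad \Lambda(t)\le\Lambda_*,\qquad P(t)\ge0 .
\end{equation}
Nothing is assumed about the density or the flux. The class contains vacuum, collisionless matter, and arbitrary mixtures of tilted fluids with $\rho,p\ge0$.

Pontryagin's principle gives only necessary conditions, and does not by itself distinguish a maximum from a minimum. We therefore compare each proposed optimum directly with all admissible solutions.

\section{An Isotropic Universe with Maximum Life-Time}
We begin with Problem I. Since $u\ge-1$, we have $H\ge At-\frac12t^2$. Hence
\begin{equation}
\tau\ge2A,\qquad \int_0^\tau H\,dt\ge\tfrac23A^3,
\end{equation}
with equality in either only for $u=-1$. Thus the solution of \cite{HAR} has the \emph{minimum} life-time.

For $2A\le s\le\tau_*:=(1+\sqrt2)A$, put
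\begin{equation}\label{dn}
d=\sqrt{\tfrac12s(s-2A)},\qquad n(s)=\tfrac12As^2-\tfrac16s^3+\tfrac13d^3 .
\end{equation}
Let $u_s=-1$ for $t<s-d$ and $u_s=+1$ for $s-d<t\le s$. This control gives
\begin{equation}
H_s(t)=At-\tfrac12t^2+\left[\max(t-s+d,0)\right]^2,\qquad H_s(s)=0,\qquad \int_0^sH_s\,dt=n(s).
\end{equation}
We have $\dot H_s(s)=A-s+2d\le0$, with equality only for $s=\tau_*$. So $H_s$ increases on $[0,A]$, decreases on $[A,s]$, and is positive on $(0,s)$. Moreover $n'(s)=\frac12d(s-A-2d)$, so $n$ increases strictly from $\frac23A^3$ to
\begin{equation}
N_*=n(\tau_*)=\left(\tfrac13+\tfrac{\sqrt2}4\right)A^3 .
\end{equation}

For any admissible control with $\tau\ge s$, integration of $\ddot H-\ddot H_s=u-u_s$ gives
\begin{equation}
\int_0^sH\,dt-n(s)=\frac d2\,H(s)+\frac12\int_0^s(s-t)(s-d-t)(u-u_s)\,dt .
\end{equation}
Both terms on the right are non-negative. Therefore $\int_0^\tau H\,dt\ge n(s)$, with equality only if $\tau=s$ and $u=u_s$ almost everywhere. This shows that $u_s$ is the unique optimum for $N=n(s)$.

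Now let $N>N_*$. For small $\varepsilon>0$ put $\nu=(\frac12A^2-\varepsilon)^{1/2}$, and apply the controls $-1,+1,0,-1$ for the successive durations
\[
A+\nu,\qquad \nu,\qquad \varepsilon^{-1/2},\qquad (2\varepsilon)^{1/2}.
\]
On the third arc $H=\varepsilon$, and at the end $H=0$ and $\dot H<0$. As $\varepsilon\to0$ we get $\tau\to\infty$, while $\int_0^\tau H\,dt\to N_*$. We have proved the following.

\begin{theorem}\label{one}
Problem I has no admissible control if $N<\frac23A^3$. If $\frac23A^3\le N\le N_*$, the maximum of $\tau$ is the root $s\in[2A,\tau_*]$ of $n(s)=N$, and the unique optimal control is $u_s$. If $N>N_*$, and in particular for the problem of \cite{HAR}, $\tau$ is unbounded.
\end{theorem}

These controls satisfy the terminal condition $\dot H(\tau)<0$ of \cite{HAR}, except for the optimum at $N=N_*$. They all agree with $u=-1$ on $[0,A]$ and have $\dot H\le0$ afterwards. By Eqs.~(\ref{frw}), they have positive density whenever the solution of \cite{HAR} does.

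We turn to Problem II, and put $\gamma=1+3\alpha$. If $(1+\alpha)\Lambda_*a_*^2\ge\gamma$, the static universe $a=a_*$ with $\Lambda=\gamma/[(1+\alpha)a_*^2]$ is admissible and eternal. Otherwise $\ddot a<0$, so there is at most one expanding phase and one contracting phase. Define
\begin{equation}\label{UM}
U(a)=a^\gamma-\tfrac13\Lambda_*a^{\gamma+2},\qquad M=a^\gamma\dot a^2+U(a).
\end{equation}
Then $U'>0$ on $(0,a_*]$, and Eqs.~(\ref{frw}) give
\begin{equation}
\dot M=(1+\alpha)(\Lambda-\Lambda_*)\,a^{\gamma+1}\dot a .
\end{equation}
On either phase $M$ is thus a non-increasing function of $a$. With $m=\sup a$, it follows that $M\ge U(m)$, that is, $a^\gamma\dot a^2\ge U(m)-U(a)$. Each phase therefore lasts at most half of
\begin{equation}\label{Talpha}
T_\alpha(m)=2\int_0^1\frac{s^{\gamma/2}\,ds}{\sqrt{m^{-2}(1-s^\gamma)-\frac13\Lambda_*(1-s^{\gamma+2})}} .
\end{equation}
This is finite and strictly increasing for $0<m\le a_*$. The equality $T=T_\alpha(a_*)$ requires $m=a_*$, two complete phases, and constant $M$, which means $\Lambda\equiv\Lambda_*$.

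\begin{theorem}\label{two}
The life-time in Problem II is bounded exactly when $(1+\alpha)\Lambda_*a_*^2<1+3\alpha$. Its maximum is then $T_\alpha(a_*)$. It is attained only by the universe with $\Lambda\equiv\Lambda_*$ which expands from zero to $a_*$ and returns to zero, and whose density is $\rho=3U(a_*)a^{-3(1+\alpha)}>0$.
\end{theorem}

For $\Lambda_*=0$, dust gives $T_0=\pi a_*$, as in \cite{Burnett}, and radiation gives $T_{1/3}=2a_*$.

\section{A Homogeneous Universe with Maximum Life-Time}
We now solve Problem III. If $\Lambda_*a_*^2\ge1$, the static dust universe is admissible and eternal. We therefore assume $\Lambda_*a_*^2<1$, and rescale so that $a_*=1$ and $\Lambda_*<1$.

Write $T_0=T_0(1)$. Let $R(t)$, $|t|<T_0/2$, be the dust solution of Theorem \ref{two}, so that
\begin{equation}\label{dust}
2R\ddot R+\dot R^2+1=\Lambda_*R^2,\qquad R(0)=1,\qquad \dot R(0)=0 .
\end{equation}
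Its first integral is $R\dot R^2=(1-R)\left[1-\frac13\Lambda_*(1+R+R^2)\right]$. Since $\Lambda_*<1$,
\begin{equation}\label{Rdot}
\dot R^2\ge(1-R)^2\,\frac{2+R}{3R}\ge(1-R)^2 .
\end{equation}

\medskip\noindent
{\it An effective radius.}
For a matrix $B$ of mixed components, put
\[
\langle B\rangle=\frac{\tr(Bh^{-1})}{\tr h^{-1}} .
\]
In an orthonormal frame which diagonalizes $h$, this is the average of the diagonal entries of $B$ with weights proportional to $a_i^{-2}$. Define the anisotropy $\chi$ and the radius $r$ by
\begin{equation}
e^{4\chi}=\tfrac13\ell^2\tr h^{-1},\qquad r=\ell\,e^{\chi/2}.
\end{equation}
Both are of class $C^2$. By the inequality of the arithmetic and geometric means, $\chi\ge0$, with equality only for a round sphere.

The matrix $\ell^2h^{-1}$ has time derivative $-2\sigma\ell^2h^{-1}$. Hence
\begin{equation}
\dot\chi=-\tfrac12\langle\sigma\rangle,\qquad
\ddot\chi=-\tfrac12\langle\dot\sigma\rangle+V,\qquad V:=\langle\sigma^2\rangle-\langle\sigma\rangle^2 .
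\end{equation}
We apply the average $B\mapsto\frac16\tr B+\frac12\langle B\rangle$ to Eq.~(\ref{field}). Using $\dot r/r=H+\frac12\dot\chi$ and $P\ge0$, we get
\begin{equation}\label{avg}
\frac{2\ddot r}r+\frac{\dot r^2}{r^2}+\tfrac12\tr\sigma^2-V-\tfrac34\dot\chi^2+\mathcal K\le\Lambda_*,
\qquad \mathcal K:=\tfrac16\tr K+\tfrac12\langle K\rangle .
\end{equation}

To estimate the shear terms, let $f_i$ be orthonormal eigenvectors of $\sigma$, with eigenvalues $s_i$. Then $\langle\sigma^n\rangle=\sum\pi_is_i^n$, with weights $\pi_i\ge0$ of sum one which do not depend on $n$. Choose an orthonormal frame whose first vector is $\sum\sqrt{\pi_i}\,f_i$. In this frame $\langle\sigma\rangle=\sigma_{11}$ and $V=\sigma_{12}^2+\sigma_{13}^2$. Since $\sigma_{22}+\sigma_{33}=-\sigma_{11}$,
\[
\tfrac12\tr\sigma^2-V\ge\tfrac12\left(\sigma_{11}^2+\sigma_{22}^2+\sigma_{33}^2\right)\ge\tfrac34\sigma_{11}^2=3\dot\chi^2 .
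\]
Eq.~(\ref{avg}) now gives the basic inequality
\begin{equation}\label{basic}
\frac{2\ddot r}r+\frac{\dot r^2}{r^2}+\frac94\dot\chi^2+\mathcal K\le\Lambda_* .
\end{equation}

\medskip\noindent
{\it The curvature term.}
Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $a_i^2$, so that $D=4E_2-E_1^2$. Eq.~(\ref{curv}) gives $\tr K=D/E_3$ and $\langle K\rangle=4E_1/E_2-D/E_3$. Therefore
\begin{equation}\label{Kformula}
\mathcal K=\frac{2E_1}{E_2}+\frac{E_1^2-4E_2}{3E_3}.
\end{equation}

The function $(1+2x)/(3x^{2/3})$ decreases from $\infty$ to $1$ on $(0,1]$, and $e^{4\chi}=E_2/(3E_3^{2/3})$. So there are unique numbers $x\in(0,1]$ and $b>0$ with
\begin{equation}
e^{4\chi}=\frac{1+2x}{3x^{2/3}},\qquad E_2=(1+2x)b^4,\qquad E_3=xb^6 .
\end{equation}
They describe the flattened sphere, with squared scale factors $xb^2,b^2,b^2$, which has the same $r$ and $\chi$ as $h$. We have the polynomial identity
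\[
\prod_i(z-a_i^2)=(z-b^2)^2(z-xb^2)-\left[E_1-(2+x)b^2\right]z^2 .
\]
If the square bracket were negative, the polynomial would be positive for $z\ge xb^2$. All its roots would then be less than $xb^2$, contradicting $E_3=xb^6$. Hence $E_1\ge(2+x)b^2$. The polynomial is then non-positive at $z=b^2$, and so
\begin{equation}\label{ble}
b\le\max_ia_i\le1 .
\end{equation}

The expression (\ref{Kformula}) increases with $E_1$. Substituting the lower bound for $E_1$, and expressing $r$ through $b$ and $x$, we find
\begin{equation}\label{Klow}
\mathcal K\ge\frac{k(x)}{b^2}=\frac{\kappa(x)}{r^2},\qquad r^2=b^2j(x),
\end{equation}
where $\kappa=kj$ and
\begin{equation}\label{kj}
k(x)=\frac{8-x+2x^2}{3(1+2x)},\qquad
j(x)=\left[\frac{x^{2/3}(1+2x)}3\right]^{1/4}=e^{-\chi}\sqrt{\frac{1+2x}3} .
\end{equation}
On $(0,1]$, $k$ decreases to $1$ and $j$ increases to $1$. Differentiation gives
\[
\frac{\kappa'}{\kappa}=\frac{(1-x)(8-55x-34x^2)}{6x(1+2x)(8-x+2x^2)},
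\]
so $\kappa$ first increases and then decreases to $\kappa(1)=1$. We need the values
\begin{align*}
k(\tfrac1{27})&=\tfrac{5807}{2349}>2.47,& j(\tfrac1{27})&=(\tfrac{29}{729})^{1/4}>0.446,\\
k(\tfrac18)&=\tfrac{253}{120}>2.1,& j(\tfrac18)&=(\tfrac5{48})^{1/4}>0.56 .
\end{align*}
They imply
\begin{equation}\label{kappa}
\kappa>1\ \text{ on }\left[\tfrac1{27},1\right),\qquad \kappa>1.1\ \text{ on }\left[\tfrac1{27},\tfrac18\right].
\end{equation}

Thus $r$ obeys the Friedmann dust inequality at moderate anisotropy. However, $\kappa\to0$ as $x\to0$, and there we must use the term $\dot\chi^2$ in (\ref{basic}).

\medskip\noindent
{\it An estimate at large anisotropy.}
Let $\chi_0=\frac14\ln\frac53$ be the value of $\chi$ at $x=\frac18$, and put $\xi=\max(\chi-\chi_0,0)$. We claim that
\begin{equation}\label{key}
R^2\mathcal K+1.8\,(1-R)\,\xi>1.09\qquad\text{whenever }x<\tfrac18\text{ and }r\le R\le1 .
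\end{equation}
Put $s=R/b$. By (\ref{ble}) and (\ref{Klow}),
\[
s\ge R,\qquad s^2\ge j(x),\qquad R^2\mathcal K\ge k(x)s^2\ge\kappa(x).
\]
For $x\ge\frac1{27}$ the claim follows from (\ref{kappa}). For $x<\frac1{27}$ and $s\ge\frac23$ it follows from $2.47\cdot\frac49>1.09$.

In the remaining case $x<\frac1{27}$ and $s=\frac23-\delta$ with $\delta>0$. Eq.~(\ref{kj}) gives $e^{-\chi}\le\sqrt3\,s^2$, and hence
\[
\xi\ge-2\ln s-\tfrac14\ln15=\tfrac14\ln\tfrac{2187}{1280}-2\ln\left(1-\tfrac32\delta\right)\ge0.13+3\delta .
\]
Also $1-R\ge\frac13+\delta$. The left side of (\ref{key}) is therefore at least
\[
2.47\left(\tfrac23-\delta\right)^2+1.8\left(\tfrac13+\delta\right)(0.13+3\delta)\ge1.17-1.26\,\delta+7.87\,\delta^2>1.11 .
\]
This proves the claim.

\medskip\noindent
{\it Comparison with dust.}
Suppose that at some time in $I$, which we take as $t=0$,
\begin{equation}\label{start}
x(0)\ge\tfrac18,\qquad \dot r(0)\le0 .
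\end{equation}
On $J=I\cap[0,T_0/2)$ define
\begin{equation}
w=\ln(r/R),\qquad W=2R^3\dot w+0.9\,R^2\xi .
\end{equation}
The function $W$ is locally Lipschitz, with $W(0)\le0$. Also $w(0)\le0$, since $r\le b\le1$. Subtracting Eq.~(\ref{dust}), divided by $R^2$, from (\ref{basic}) and dropping a term $3\dot w^2$, we get
\begin{equation}\label{weq}
\frac d{dt}\left(2R^3\dot w\right)\le-R\left(\tfrac94R^2\dot\chi^2+R^2\mathcal K-1\right).
\end{equation}

On the set where $x\ge\frac18$ we have $\xi=0$, and $\dot\xi=0$ almost everywhere. There (\ref{Klow}) gives, almost everywhere,
\begin{equation}\label{W1}
\dot W\le-R\left(\kappa(x)e^{-2w}-1\right).
\end{equation}
On the open set where $x<\frac18$ we have $\dot\xi=\dot\chi$. We use $\dot R\le-(1-R)$, from (\ref{Rdot}), together with $\frac94R^2\dot\chi^2-0.9R\dot\chi\ge-0.09$. This gives
\begin{equation}\label{W2}
\dot W\le-R\left(R^2\mathcal K+1.8\,(1-R)\,\xi-1.09\right).
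\end{equation}
By (\ref{kappa}) and (\ref{key}), $W$ is non-increasing as long as $w\le0$.

If $w(0)<0$, then up to a first zero of $w$ we would have $2R^3\dot w\le W\le0$. So $w$ has no zero, and $r<R$ on $J$. If $w(0)=0$, we apply this conclusion with a slightly larger value of $a_*$, for which all the hypotheses still hold, and let that value decrease to $1$. In both cases $r\le R$ on $J$, and $W$ is non-increasing there. Since $r>0$ on $I$ and $R\to0$ as $t\to T_0/2$, we conclude that
\begin{equation}\label{half}
\text{conditions (\ref{start}) imply}\quad \sup I\le T_0/2 .
\end{equation}
The same statement holds with time reversed.

\medskip\noindent
{\it The life-time.}
For $Y=r^{3/2}$, the inequality (\ref{basic}) gives
\begin{equation}\label{Y}
\ddot Y+\tfrac34(\mathcal K-\Lambda_*)Y\le0 .
\end{equation}
If $\mathcal K\ge c>\Lambda_*$ throughout $I$, Sturm comparison yields
\begin{equation}\label{sturm}
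T\le\frac{2\pi}{\sqrt{3(c-\Lambda_*)}} .
\end{equation}
We always have $\mathcal K\ge k(x)\ge1$. So $T$ is finite and $Y$ is strictly concave. There are now two cases.

Suppose first that $r^2\le j(\frac18)$ throughout $I$. Where $x\ge\frac18$ we have $\mathcal K\ge r^{-2}\ge(48/5)^{1/4}$, and elsewhere $\mathcal K>2.1$. Thus (\ref{sturm}) holds with $c=(48/5)^{1/4}>\sqrt3$. On the other hand, substitute $s^{3/2}=\sin\theta$ in Eq.~(\ref{Talpha}), and use $s+s^2\ge2\sin^2\theta$. This gives
\begin{align*}
T_0&=\frac43\int_0^{\pi/2}\left(\frac1{1+s+s^2}-\frac{\Lambda_*}3\right)^{-1/2}d\theta\\
&\ge\frac43\int_0^{\pi/2}\left(\frac1{1+2\sin^2\theta}-\frac{\Lambda_*}3\right)^{-1/2}d\theta
\ \ge\ \frac{2\pi}{\sqrt{3(\sqrt3-\Lambda_*)}} .
\end{align*}
The last step is Jensen's inequality, since the mean of $(1+2\sin^2\theta)^{-1}$ is $1/\sqrt3$. Hence $T<T_0$ in this case.

Suppose next that $r^2>j(\frac18)$ at some time. At every such time $x>\frac18$, because $r^2\le j(x)$. If $r$ has no critical point, we may reverse time if necessary so that $r$ decreases. Then (\ref{start}) holds at all times near the beginning of $I$, and (\ref{half}) gives $T\le T_0/2$. If $r$ has a critical point, it is the maximum of $r$. We apply (\ref{half}) there in both time directions, and obtain $T\le T_0$.

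\medskip\noindent
{\it The case of equality.}
Let $T=T_0$. Then we are in the last situation, with the maximum of $r$ at $t=0$, with $I=(-T_0/2,T_0/2)$, and with $W(0)=0$.

For $t\ge0$, concavity and positivity give $Y(t)\ge Y(0)(1-2t/T_0)$. Since $R\dot R^2$ is bounded, we also have $R^{3/2}\le C\,(T_0/2-t)$ for some constant $C$. It follows that $w$ is bounded below, and that $\int_0^{T_0/2}R^{-3}dt=\infty$.

If $W(t_1)<0$ for some $t_1>0$, then $2R^3\dot w\le W(t_1)$ for $t\ge t_1$. This would force $w\to-\infty$, which is impossible. Hence $W\equiv0$. By (\ref{key}) and (\ref{W2}), the set where $x<\frac18$ is then empty. By (\ref{kappa}) and (\ref{W1}), $x\equiv1$ and $w\equiv0$.

The same holds for $t\le0$, so $h=R^2\mathbf 1$. Eq.~(\ref{field}) becomes $P=(\Lambda-\Lambda_*)\mathbf 1$, which forces $P=0$ and $\Lambda\equiv\Lambda_*$. Restoring $a_*$, we have the main result.

\begin{theorem}\label{main}
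Let a Bianchi IX universe, diagonal or not, have non-negative principal pressures, $\Lambda(t)\le\Lambda_*$, and all scale factors at most $a_*$. If $\Lambda_*a_*^2<1$, then
\begin{equation}
T\le T_0(a_*)=2a_*\int_0^1\frac{\sqrt s\,ds}{\sqrt{1-s-\frac13\Lambda_*a_*^2(1-s^3)}} .
\end{equation}
Equality holds only for the complete history of the closed Friedmann--Lema\^{\i}tre dust universe with $\Lambda\equiv\Lambda_*$ and maximum radius $a_*$. If $\Lambda_*a_*^2\ge1$, the life-time can be infinite.
\end{theorem}

For $\Lambda_*=0$ the optimal universe is the cycloid
\begin{equation}
a=\tfrac12a_*(1-\cos\eta),\qquad t=\tfrac12a_*(\eta-\sin\eta),\qquad \rho=\frac{3a_*}{a^3},\qquad T=\pi a_* .
\end{equation}

\section{Maximum Life-Time from Initial Data}
When $h$ is diagonal at all times, the bound on the size need not be assumed. We keep $P\ge0$ and $\Lambda\le\Lambda_*$, and use a different radius,
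\begin{equation}
S=\sqrt{\tfrac13(a_2a_3+a_3a_1+a_1a_2)}\ \ge\ \ell .
\end{equation}
For $(i,j,k)$ cyclic, put
\[
y_i=\tfrac12\ln(a_ja_k),\qquad d_i=\dot y_j-\dot y_k,\qquad \mu_i=\frac{a_ja_k}{3S^2},
\]
so that $\sum d_i=0$ and $\sum\mu_i=1$. The diagonal entries of Eq.~(\ref{field}) are
\begin{equation}\label{diag}
2\ddot y_i+3\dot y_i^2+d_i^2+K_i=\Lambda-p_i .
\end{equation}
With $f=\ln S$ and $v=\sum\mu_j\mu_kd_i^2$, we have
\[
\dot f=\sum\mu_i\dot y_i,\qquad \sum\mu_i\dot y_i^2=\dot f^2+v,\qquad \ddot f=\sum\mu_i\ddot y_i+2v .
\]
Averaging Eqs.~(\ref{diag}) with the weights $\mu_i$ gives
\begin{equation}\label{Savg}
2\ddot f+3\dot f^2+\sum c_id_i^2+\sum\mu_iK_i\le\Lambda_*,\qquad c_i=\mu_i-\mu_j\mu_k .
\end{equation}
The form $\sum c_id_i^2$ is positive definite on the plane $\sum d_i=0$, because
\[
c_1+c_3=(1-\mu_2)^2>0,\qquad c_1c_2+c_2c_3+c_3c_1=4\mu_1\mu_2\mu_3>0 .
\]

To bound the curvature term, let $e_1,e_2,e_3$ be the elementary symmetric functions of the $a_i$, and put $q=\prod(a_j+a_k-a_i)/e_3$. Then $D=qe_1e_3$ and $\sum a_i(a_j^2+a_k^2-a_i^2)=(q+2)e_3$. Eq.~(\ref{curv}) gives
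\begin{equation}\label{tri}
3S^2\sum\mu_iK_i=8+4q-q\,\frac{e_1e_2}{e_3}.
\end{equation}
If $q\le0$, this is at least $8$, since $e_1e_2\ge9e_3$.

If $q>0$, the $a_i$ are the sides of a triangle. In terms of its circumradius $R_c$ and inradius $r_c$, we have $q=2r_c/R_c$ and $qe_1e_2/e_3=e_2/R_c^2$. We use two classical inequalities \cite{Bottema}. Euler's states that $2r_c\le R_c$, with equality only for an equilateral triangle. Gerretsen's can be written as $e_2\le4(R_c+r_c)^2$. Together they show that (\ref{tri}) is at least
\[
8+4q-(2+q)^2=4-q^2\ge3 .
\]
So in all cases $S^2\sum\mu_iK_i\ge1$, with equality only for a round sphere. The inequality (\ref{Savg}) now gives, at every anisotropy,
\begin{equation}\label{Sineq}
2S\ddot S+\dot S^2+1\le\Lambda_*S^2 .
\end{equation}

Let $R$ now solve the corresponding equality, with the same value and derivative as $S$ at a time $t_0$, and put $w=\ln(S/R)$. As in (\ref{weq}),
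\begin{equation}\label{last}
\frac d{dt}\left(2R^3\dot w\right)\le R\left(1-e^{-2w}\right)\le2Rw,\qquad w(t_0)=\dot w(t_0)=0 .
\end{equation}
Integrating twice and applying Gronwall's inequality to $\max(w,0)$, we obtain $S\le R$ in both time directions.

The function $R$ obeys $R\dot R^2=M-U(R)$, where $U$ is given by (\ref{UM}) with $\gamma=1$, and
\begin{equation}\label{M}
M=\left[S(1+\dot S^2)-\tfrac13\Lambda_*S^3\right]_{t=t_0}.
\end{equation}
For $\Lambda_*\le0$, $U$ increases without bound. For $\Lambda_*>0$, it increases to the value $\frac23\Lambda_*^{-1/2}$ at $R=\Lambda_*^{-1/2}$, and then decreases. Hence $R$ runs from a bang to a crunch provided that
\begin{equation}\label{crit}
\Lambda_*S(t_0)^2<1\qquad\text{and}\qquad 9\Lambda_*M^2<4 .
\end{equation}
Its maximum $m$ is the smallest positive root of $U(m)=M$, and $I$ lies inside its interval of existence.

If the two intervals coincide, we argue as in the equality case of Section 4. The function $2R^3\dot w$ is non-increasing by (\ref{last}), and $S^{3/2}$ is concave by (\ref{Sineq}). It follows that $w\equiv0$. Equality then holds in (\ref{Sineq}), so every slice is round, $P=0$ and $\Lambda\equiv\Lambda_*$.

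\begin{theorem}\label{four}
Let a diagonal Bianchi IX universe have non-negative principal pressures and $\Lambda(t)\le\Lambda_*$. Suppose that (\ref{crit}) holds at one time, as it always does if $\Lambda_*\le0$. Then its volume never exceeds $2\pi^2m^3$, and $T\le T_0(m)$. The life-time $T_0(m)$ is attained only by the Friedmann--Lema\^{\i}tre dust universe with $\Lambda\equiv\Lambda_*$ and the same data $S(t_0),\dot S(t_0)$.
\end{theorem}

The criterion is the best possible in terms of these data. If $\dot S(t_0)>0$ and (\ref{crit}) fails, the isotropic pressure-free solution $R$ with the same data expands for an infinite time.

\section{Conclusion}
The question raised in \cite{HAR} has a definite answer once the size and the cosmological term are bounded above. Among all homogeneous universes on $S^3$ with non-negative pressures, the longest-lived is isotropic, contains only dust, and keeps $\Lambda$ at its ceiling. Any anisotropy, pressure or decay of $\Lambda$ strictly shortens the life-time. For diagonal metrics the optimal bound follows from two numbers given at one time, and it yields a sharp condition for a finite life-time when $\Lambda>0$.

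Our hypotheses differ from those of Lin and Wald \cite{LW2}. We need no dominant energy condition, but we require each principal pressure to be non-negative, and not only their average. One question remains open. If anisotropy is allowed but the equation of state $p=\alpha\rho$, $\alpha>0$, is imposed with $\rho\ge0$, Theorems \ref{two} and \ref{main} place the supremum of the life-time between $T_\alpha(a_*)$ and $T_0(a_*)$ for $\Lambda_*a_*^2<1$. We have not determined its exact value.

\end{document}
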